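\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}

\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\ReN{R_e^{(N)}}
\def\err{\mathrm{err}}

\title{A short proof that conservative Count-Min has vanishing error below the peelability threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Count-Min sketch with conservative updates estimates how often each key occurs in a stream. Fusy and Kucherov proved that, for equally frequent keys, the relative error of a random key is $o(1)$ when the load of the sketch is below the peelability threshold of random $k$-uniform hypergraphs. We give a short proof of this theorem that treats all $k\geq 2$ and both of their input models together. It rests on one deterministic inequality: the total overestimate of the keys removed in $r$ rounds of peeling is at most $k^r$ times the total discrepancy of the stream. The inequality also shows that the average error vanishes below the threshold, as Fusy and Kucherov conjectured.
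\end{abstract}

\section{Introduction}

\textit{Count-Min sketch}~\cite{CM} counts the keys of a stream in a small array of shared counters. Every key is hashed to $k$ counters, and the smallest of them is reported as its count. Sharing makes this estimate too large. The \textit{conservative update} rule~\cite{EV,CoMa} reduces the excess by raising only those counters of a key that are currently the smallest. It also makes the counters depend on each other and on the order of the stream, which complicates the analysis.

Bianchi et al.~\cite{BDLS} studied the rule through a fluid approximation, and Einziger and Friedman~\cite{EF} through a stack of Bloom filters. Ben Mazziane, Alouf and Neglia~\cite{BAN} bounded the error in terms of key probabilities. Ben Mazziane and Marfoq~\cite{BM} treated streams without repeated keys.

Fusy and Kucherov~\cite{FK} discovered the role of the \textit{peelability threshold}. Their main theorem says that, below this threshold and for uniformly distributed keys, a random key has relative error $o(1)$. Their proof starts on a fixed tree, where sub-Gaussian tail bounds for the counters are propagated from the leaves and then carried to a second input model by conditioning. This settles $k=2$. For $k\geq 3$, the analysis is extended to hypergraphs with marked vertices holding infinite counters. A marked hypergraph of bounded size is cut out around the key, and a monotonicity lemma compares the true process with the process on this piece. The extension to mixed edge sizes in~\cite{FK2} relies on the same proof, and we know of no other.

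In this paper, we bound the \emph{sum} of the errors instead of following one key. The overestimate of a key exceeds that of some key peeled before it by at most the fluctuations of their two counts, and no key is used in this way more than $k-1$ times. This gives an inequality that holds for every hypergraph and every stream. By linearity of expectation, it then suffices to bound the mean fluctuation of the count of a single key. No exponential tail bounds, marked hypergraphs, comparison of processes or separate case $k=2$ are needed.

Three ingredients have earlier sources. Lemma~\ref{lem:step} looks back to a suitable last step, as does Lemma~3 of~\cite{FK}; we choose a different step, so that only final errors appear in the conclusion. The counting in Lemma~\ref{lem:sum} uses the fact that at most $k-1$ edges depend directly on a given edge in a peeling, which Walzer~\cite{W} exploited for cuckoo hashing. Lemma~\ref{lem:peel}, that most edges are peeled in a bounded number of rounds, is the standard branching-process computation of Molloy~\cite{M} (see also~\cite{JMT}). Its vertex version is quoted in~\cite{FK}; here we include the proof.

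Sections~\ref{sec:cu} and~\ref{sec:hash} define the sketch and its hypergraph formulation. The results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:average}, which is not needed for the main theorem, deals with the average error.

\section{Count-Min and Conservative Update}\label{sec:cu}

The sketch consists of $n$ counters $A[1],\ldots,A[n]$, all starting at $0$, and of $k\geq 2$ hash functions $h_1,\ldots,h_k$ with values in $[1..n]$. A query for a key $p$ is answered by $\min_i A[h_i(p)]$. When $p$ arrives in the stream, regular Count-Min adds $1$ to all the counters $A[h_i(p)]$. Conservative update adds $1$ only to those that attain the minimum.

\section{Hash hypergraphs and CU process}\label{sec:hash}

We use the model of~\cite{FK}. Counters are the vertices, and distinct keys are the edges, of a $k$-uniform hypergraph $H=(V,E)$ with $n$ vertices and $m$ edges. Random hashing is modelled by $H^k_{n,m}$, which is uniformly distributed among all such hypergraphs. We write $H^k_{n,\lambda n}$ when $m=\lfloor\lambda n\rfloor$.

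A round of \emph{peeling} simultaneously deletes all edges that contain a vertex of degree~$1$. Let $H_r$ be the hypergraph left after $r$ rounds, with $H_0=H$. Let $P_r$ be the set of edges deleted in these rounds, and let $\rho_r(H)=1-|P_r|/m$ be the fraction of edges that remain. Put
\begin{equation}\label{eq:threshold}
\lambda_k=\inf_{y>0}\ \frac{y}{k\,(1-\exp(-y))^{k-1}}.
\end{equation}
Then $\lambda_2=1/2$. For $k\geq3$, $\lambda_k$ is the peelability threshold: with high probability (\emph{w.h.p.}), peeling eventually deletes all edges of $H^k_{n,\lambda n}$ if $\lambda<\lambda_k$, and does not if $\lambda>\lambda_k$ (\cite{M}; see~\cite[Section~2]{JMT} for this form). We use this result only to identify the threshold with the number~\eqref{eq:threshold}.

A \emph{CU-process} on $H$ draws one edge at each step and applies the conservative update to its vertices. After $t$ steps, let $c_v(t)$ be the counter of the vertex $v$, let $c_e(t)=\min_{v\in e}c_v(t)$ be the estimate for the edge $e$, and let $o_e(t)$ be the number of draws of $e$. The \emph{overestimate} of $e$ is
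\[
\Delta_e(t)=c_e(t)-o_e(t).
\]
A draw of $e$ adds exactly $1$ to both $c_e$ and $o_e$. Any other draw leaves $o_e$ unchanged and cannot lower $c_e$. Hence
\begin{equation}\label{eq:mono}
0=\Delta_e(0)\leq\Delta_e(1)\leq\Delta_e(2)\leq\cdots.
\end{equation}

\section{Main results}\label{sec:main}

The process runs for $T=Nm$ steps, where $N\geq1$ is an integer. In the \emph{$N$-uniform model}, the draws are independent and uniform in $E$. In the \emph{$N$-balanced model}, the stream is a uniformly random arrangement of $N$ copies of every edge. We write $\Delta_e=\Delta_e(T)$. The \emph{relative error} of $e$ is $\ReN=\Delta_e/o_e(T)$, taken to be $+\infty$ if $e$ is never drawn. A \emph{random edge} is chosen uniformly in $E$, independently of the stream.

The theorem to be proved is Theorem~2 of~\cite{FK}.

\begin{theorem}[subcritical regime]\label{th:main}
Let $k\geq2$ and $0<\lambda<\lambda_k$. Run the CU-process on $H^k_{n,\lambda n}$ in the $N$-uniform or the $N$-balanced model, and let $e$ be a random edge. For every $\epsilon>0$ there is $M$ such that $\PP(\ReN\leq\epsilon)\geq1-\epsilon$ whenever $n\geq M$ and $N\geq M$.
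\end{theorem}

We derive it from an explicit bound that makes no assumption on the size, the degrees or the cycles of the hypergraph.

\begin{theorem}[arbitrary hypergraphs]\label{th:any}
Let $H$ be a $k$-uniform hypergraph and let $e$ be a random edge of $H$. In both models, for all integers $r,N\geq1$ and all $\epsilon>0$,
\[
\PP(\ReN>\epsilon)\ \leq\ \rho_r(H)+\frac4N+\frac{6k^r}{\epsilon\sqrt N}.
\]
\end{theorem}

\section{Proofs of main results}\label{sec:proofs}

The stream enters the argument through the \emph{discrepancies}
\[
D_e=\max_{0\leq t\leq T}|o_e(t)-t/m|,\qquad D=\sum_{e\in E}D_e .
\]

\subsection{CU-process on a fixed stream}\label{sec:det}

In this subsection, the hypergraph and the stream are arbitrary and nothing is random.

\begin{lemma}\label{lem:step}
If $\Delta_e>0$, then every vertex $v\in e$ belongs to an edge $f\neq e$ such that
\[
\Delta_e\leq\Delta_f+D_f+D_e .
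\]
\end{lemma}
\begin{proof}
Since $c_v(T)\geq c_e(T)>o_e(T)$, some increment of $c_v$ is caused by an edge other than $e$. Let $s$ be the last step at which this happens, and let $f$ be the edge drawn at that step. Only the minimal counters of $f$ are incremented, so $c_v(s)=c_f(s)$. After step $s$, the counter $c_v$ grows only when $e$ is drawn. Therefore
\[
\Delta_e\ \leq\ c_v(T)-o_e(T)\ \leq\ c_v(s)-o_e(s)\ =\ \Delta_f(s)+\big(o_f(s)-o_e(s)\big).
\]
Finally, $\Delta_f(s)\leq\Delta_f$ by~\eqref{eq:mono}, and $o_f(s)-o_e(s)\leq D_f+D_e$.
\end{proof}

\begin{lemma}\label{lem:sum}
For every $r\geq1$, the sum $S_r=\sum_{e\in P_r}\Delta_e$ satisfies $S_r\leq k^rD$.
\end{lemma}
\begin{proof}
For each peeled edge $e$, choose as its \emph{pivot} a vertex of $e$ that has degree~$1$ at the start of the round in which $e$ is deleted. All other edges through this vertex are deleted in earlier rounds. In particular, different edges have different pivots.

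The pivot of an edge of $P_1$ lies in no other edge, so $S_1=0$ by Lemma~\ref{lem:step}. For the inductive step, apply Lemma~\ref{lem:step} at the pivot of each $e\in P_{r+1}$ with $\Delta_e>0$. The edge $f$ that it provides lies in $P_r$. A given $f\in P_r$ is obtained at most $k-1$ times, because it has $k$ vertices and one of them is its own pivot. Adding up the inequalities, we get
\[
S_{r+1}\ \leq\ (k-1)(S_r+D)+D\ \leq\ (k-1)k^rD+kD\ \leq\ k^{r+1}D .
\]
\end{proof}

\subsection{Random streams: proof of Theorem~\ref{th:any}}

\begin{lemma}\label{lem:disc}
In both models, $\EE D_e\leq3\sqrt N$ for every edge $e$.
\end{lemma}
\begin{proof}
In the $N$-uniform model, $X_t=o_e(t)-t/m$ is a centred random walk with $\EE X_T^2\leq N$. Doob's inequality $\EE\max_{t\leq T}X_t^2\leq4\,\EE X_T^2$ gives $\EE D_e\leq2\sqrt N$.

For the $N$-balanced model, note that $D_e$ depends only on the set of steps at which $e$ is drawn. List the $T$ steps in uniformly random order, and let $K\sim\mathrm{Bin}(T,1/m)$ be independent of the list. The first $K$ entries have the law of that set in the uniform model, and the first $N$ entries have its law in the balanced model. The two resulting values of $D_e$ differ by at most $|K-N|$, and $\EE|K-N|\leq\sqrt{\mathrm{Var}\,K}\leq\sqrt N$.
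\end{proof}

By Lemmas~\ref{lem:sum} and~\ref{lem:disc}, a random edge $e$ satisfies
\begin{equation}\label{eq:mean}
\EE\big[\Delta_e\mathbf{1}_{\{e\in P_r\}}\big]=\frac{\EE S_r}{m}\leq3k^r\sqrt N .
\end{equation}
If $\ReN>\epsilon$, then one of the following events occurs:
\[
\{e\notin P_r\},\qquad\{o_e(T)<N/2\},\qquad\{e\in P_r\text{ and }\Delta_e>\epsilon N/2\}.
\]
The first has probability $\rho_r(H)$. The second has probability at most $4/N$ by Chebyshev's inequality, since $o_e(T)$ has mean $N$ and variance at most $N$. The third has probability at most $6k^r/(\epsilon\sqrt N)$ by~\eqref{eq:mean} and Markov's inequality. This proves Theorem~\ref{th:any}.

\subsection{Random hypergraphs: proof of Theorem~\ref{th:main}}

It remains to bound $\rho_r$. This step is classical~\cite{M,JMT} and does not involve the sketch.

\begin{lemma}\label{lem:peel}
If $k\geq2$ and $0<\lambda<\lambda_k$, then $\displaystyle\lim_{r\to\infty}\limsup_{n\to\infty}\EE\rho_r(H^k_{n,\lambda n})=0$.
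\end{lemma}
\begin{proof}
Fix $r\geq1$. We have $\EE\rho_r=\PP(e\in H_r)$ for a random edge $e$. Explore the hypergraph breadth-first from $e$, whose vertices have depth $0$ and parent edge $e$. To process a vertex of depth $d<r$, reveal the edges through it that are not yet known. These are its child edges, and each of them is the parent edge of its other $k-1$ vertices, which get depth $d+1$.

Given any history of bounded size, the $m-O(1)$ unknown edges form a uniform sample of the unrevealed $k$-sets that avoid the processed vertices. A fraction $(k+o(1))/n$ of these sets contain the next vertex. Its number of child edges is thus hypergeometric and tends in law to $\mathrm{Poisson}(k\lambda)$. With probability $1-o(1)$, the other vertices of these edges are distinct and new. So the explored part converges in law to a finite random tree, in which the vertices of depth less than $r$ have independent $\mathrm{Poisson}(k\lambda)$ numbers of child edges.

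Suppose that the explored part is a tree. Call a vertex \emph{blocked} if it has depth $r$, or if it has a child edge whose other $k-1$ vertices are all blocked. We claim that a vertex $v$ of depth $r-j$ whose parent edge lies in $H_j$ is blocked. This is clear for $j=0$. For $j\geq1$, the vertex $v$ has degree at least~$2$ in $H_{j-1}$, so one of its child edges lies in $H_{j-1}$, and the claim follows by induction. In particular, if $e\in H_r$, then all $k$ vertices of $e$ are blocked.

In the limiting tree, a vertex of depth $r-j$ is blocked with probability $x_j$, where
\[
x_0=1,\qquad x_{j+1}=1-\exp(-k\lambda x_j^{k-1}).
\]
Hence $\limsup_n\EE\rho_r\leq x_r^k$. The map $x_j\mapsto x_{j+1}$ is increasing and $x_1<x_0$, so $x_j$ decreases to a fixed point $x\geq0$. If $x>0$, then $y=k\lambda x^{k-1}$ is positive and $x=1-\exp(-y)$. This gives $\lambda=y/\big(k(1-\exp(-y))^{k-1}\big)\geq\lambda_k$, a contradiction. Thus $x=0$.
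\end{proof}

Let $\epsilon>0$. By Lemma~\ref{lem:peel}, there are $r$ and $n_0$ such that $\EE\rho_r(H^k_{n,\lambda n})\leq\epsilon/2$ for $n\geq n_0$. Choose $M\geq n_0$ with $4/M+6k^r/(\epsilon\sqrt M)\leq\epsilon/2$. Averaging Theorem~\ref{th:any} over the hypergraph gives $\PP(\ReN>\epsilon)\leq\epsilon$ for all $n,N\geq M$. This proves Theorem~\ref{th:main}.

\section{Analysis of the average error}\label{sec:average}

Let $\err_N(H)=\frac1{Nm}\sum_{e\in E}\Delta_e$. In the balanced model, this is the mean of the relative errors. In the uniform model, it is the frequency-weighted average used in~\cite[Section~7]{FK}. Theorem~\ref{th:main} alone does not control this quantity, since a few edges might have very large errors. Part~(a) below rules this out, as predicted in~\cite[Section~4.1]{FK}. Part~(b) is Theorem~3 of~\cite{FK}. Its original proof is already short, and we give one only to cover both sides of the transition.

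\begin{theorem}\label{th:average}
{\rm(a)} Let $k\geq2$ and $0<\lambda<\lambda_k$. In both models, $\EE\,\err_N(H^k_{n,\lambda n})\to0$ as $n,N\to\infty$.

{\rm(b)} Let $\lambda>1/2$. There is $b>0$ such that, in the $N$-balanced model, $\err_N(H^2_{n,\lambda n})\geq b$ w.h.p. as $n\to\infty$, uniformly in $N\geq1$.
\end{theorem}
\begin{proof}
(a) Let $e$ be a random edge, and let $d_e$ be the number of other edges that meet it. Only draws of these edges can raise $\Delta_e(t)$, each by at most $1$, so $\EE[\Delta_e\mid H,e]\leq Nd_e$. The variable $d_e$ is hypergeometric with mean at most $\mu=k^2\lambda$, so $\EE d_e^2\leq\mu+\mu^2$. By~\eqref{eq:mean} and the Cauchy--Schwarz inequality,
\[
\EE\,\err_N\ \leq\ \frac{3k^r}{\sqrt N}+\EE\big[d_e\mathbf{1}_{\{e\notin P_r\}}\big]\ \leq\ \frac{3k^r}{\sqrt N}+\sqrt{(\mu+\mu^2)\,\EE\rho_r}.
\]
Choose $r$ by Lemma~\ref{lem:peel}, and then let $n$ and $N$ grow.

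(b) We consider one counter value at a time, in the spirit of~\cite{EF}. For $1\leq\ell\leq N$, let $F_\ell$ be the set of edges $e$ whose estimate passes from $\ell-1$ to $\ell$ at a draw of $e$ itself. The set $F_\ell$ contains no cycle: the last edge of a cycle to make this passage would already have had both its counters at least $\ell$. Every estimate reaches $N$, so each $\ell$ with $e\notin F_\ell$ contributes one unit to $\Delta_e$. Thus $\sum_e\Delta_e\geq\sum_{\ell=1}^N|E\setminus F_\ell|$. For $\lambda>1/2$, there is $a>0$ such that w.h.p. the largest component of $H^2_{n,\lambda n}$ has at least $an$ more edges than vertices~\cite{PW}. Every forest then misses at least $an$ edges, and so $\err_N\geq a/\lambda$.
\end{proof}

\section{Concluding remarks}

The proof of Theorem~\ref{th:main} uses the update rule only in~\eqref{eq:mono} and Lemma~\ref{lem:step}, and the law of the hypergraph only in Lemma~\ref{lem:peel}. Theorem~\ref{th:any} holds, with the same proof, when edges have \emph{at most} $k$ vertices. It therefore applies to any hashing scheme with bounded edge sizes in which a bounded number of rounds peels most edges.

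Lemma~\ref{lem:sum} also applies to streams that are not random. For instance, if the stream consists of $N$ passes over the keys, each in an arbitrary order, then $D_e\leq1$ for all $e$. The total overestimate on $P_r$ is then at most $k^rm$, however long the stream is.

\end{document}
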